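\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}

\title{Finiteness of the exceptional complex $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, apart from the two classical series, the irreducible complex $\vee$-systems of rank at least three form finitely many algebraic families. The result is uniform in the rank, and it allows isotropic roots and degenerate subsystems. In particular, the freeness conjecture of Feigin and Veselov holds for all irreducible $\vee$-systems of sufficiently large rank. The proof replaces the geometry of real chambers by a Chern class identity derived from the connection for twisted periods.
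\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Logarithmic solutions of the WDVV equations}

Let $V$ be a complex vector space of dimension $n$ with a non-degenerate symmetric bilinear form $(\ ,\ )$. Let $\A\subset V$ be a finite set of non-zero, pairwise non-collinear vectors, which we call {\em roots}. We write $u\otimes v$ for the operator $x\mapsto (v,x)u$. For a root $\alpha$ and a subspace $W\subseteq V$ put
\[
A_\alpha:=\alpha\otimes\alpha,\qquad A_W:=\sum_{\alpha\in\A\cap W}A_\alpha .
\]
The set $\A$ is a {\em $\vee$-system of rank $n$} if the following conditions hold:
\begin{enumerate}
\item[(V1)] $A_V$ is the identity operator.
\item[(V2)] If $\Pi\subseteq V$ is a two-dimensional subspace, then every root in $\Pi$ is an eigenvector of $A_\Pi$.
\end{enumerate}
This notion was introduced by Veselov \cite{V} over the real numbers and by Feigin--Veselov \cite{FV1} over the complex numbers. Their definition uses covectors with a non-degenerate canonical form $\sum\alpha\otimes\alpha$. It turns into ours when $V$ and $V^*$ are identified by that form. Given (V1), condition (V2) says that
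\[
F(x)=\sum_{\alpha\in\A}(\alpha,x)^2\log(\alpha,x)
\]
satisfies the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations (see \cite{FV1}, Theorem 1). We identify two $\vee$-systems if they differ by an isometry and by signs of roots. A $\vee$-system is {\em irreducible} if it is not a union of two non-empty mutually orthogonal subsets.

In rank two, (V2) follows from (V1), so the classification problem begins in rank three. The known examples are Coxeter root systems, deformed root systems of Lie superalgebras, and their restrictions. They include the two {\em classical series} of Chalykh--Veselov \cite{CV}:
\begin{align*}
A_n(c)&=\{\sqrt{c_ic_j}\,(e_i-e_j)\ |\ 0\le i<j\le n\},\\
B_n(c)&=\{\sqrt{c_ic_j}\,(e_i\pm e_j)\ |\ 1\le i<j\le n\}\cup
\{\sqrt{2c_i(c_i+c_0)}\,e_i\ |\ 1\le i\le n\}.
\end{align*}
Here $c_0,\dots,c_n$ are complex numbers with non-zero sum. They are all non-zero, except possibly $c_0$ in $B_n(c)$. Zero vectors are omitted, $V$ is the span of the roots, and the form is determined by (V1). We call an irreducible $\vee$-system of rank at least three {\em exceptional} if it belongs to neither series.

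\subsection{Twisted periods and free arrangements}

The hyperplanes $\alpha^\perp$ $(\alpha\in\A)$ form an arrangement in $V$. On its complement there is a pencil of flat connections
\begin{equation}\label{pencil}
\nabla^{(\kappa)}=d-\kappa\,\Omega,\qquad
\Omega=\sum_{\alpha\in\A}A_\alpha\, d\log(\alpha,x),\qquad \kappa\in\CC .
\end{equation}
For a Coxeter system with roots of equal length, the horizontal sections are the gradients of Dubrovin's twisted periods of the Frobenius manifold on the orbit space \cite{Du}. The study of polynomial horizontal sections led Feigin and Veselov to the following conjecture. Recall that an arrangement is {\em free} if the polynomial vector fields tangent to it form a free module. It is {\em hereditarily free} if this also holds for its restrictions to all intersections of its hyperplanes.

\begin{conjecture}[see \cite{FV2}, Section 3]\label{conj:FV}
The arrangement of every complex $\vee$-system is hereditarily free.
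\end{conjecture}

In \cite{FV2} the conjecture was verified for the known examples and for the so-called harmonic systems. The classification problem for complex $\vee$-systems was singled out in \cite{FV1} as the main open problem of the subject. The known systems of rank three are catalogued in \cite{SV}, and those with at most ten roots were classified by computer in \cite{LST}.

Much more is known for {\em real} $\vee$-systems, that is, for those lying in a real Euclidean space. De Borbon--Panov--Veselov \cite{BPV} proved that their arrangements are simplicial and that the catalogue of \cite{SV} is complete up to $27$ roots. They left the complex case for future work. Recently de Borbon--Veselov \cite{BV} proved that in each fixed rank $n\geq3$ there are finitely many irreducible real $\vee$-systems up to projective equivalence.

These proofs use chambers, positivity of the lengths of the roots, and Melchior's inequality for real line arrangements. None of these is available over $\CC$. Moreover, new degenerations occur already in the classical series. The system $A_n(c)$ has an isotropic root if $c_0+c_1=0$, as happens for Lie superalgebras. It has a plane on which the form degenerates if $c_0+c_1+c_2=0$. For $B_n(c)$ the latter condition gives a plane $\Pi$ with $A_\Pi=0$, and then roots cancel under restriction. Our aim is to prove finiteness without excluding any of these phenomena, and for all ranks at once.

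\subsection{The finiteness theorem}

\begin{theorem}\label{thm:main}
There exist constants $C$ and $n_0$ such that the following statements hold for every irreducible complex $\vee$-system $\A$ of rank $n\geq 3$.
\begin{enumerate}
\item[a)] If $n=3$, then $|\A|<10^{16}$.
\item[b)] We have $|\A|\le Cn^2$.
\item[c)] If $n\geq n_0$, then $\A$ is $A_n(c)$ or $B_n(c)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The exceptional complex $\vee$-systems of all ranks form finitely many algebraic families, and their arrangements have finitely many intersection lattices. Conjecture \ref{conj:FV} holds for every irreducible $\vee$-system that has rank at least $n_0$ or more than $Cn_0^2$ roots.
\end{corollary}

Indeed, an exceptional system has rank less than $n_0$ and at most $Cn_0^2$ roots. This leaves finitely many matroids, and for each of them (V1) and (V2) are polynomial equations on the roots. The arrangements of the classical series are restrictions of Coxeter arrangements (see \cite{FV2}, proof of Theorem 2), and Coxeter arrangements are hereditarily free by Orlik--Terao \cite{OT}. Arrangements of rank at most two are always free.

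Thus the classification problem is solved up to finitely many families. We do not determine these families, and we do not prove Conjecture \ref{conj:FV} for them. The constants are surely far from optimal: the largest known irreducible system of rank three has $31$ roots.

The proof has three steps. First, we embed the logarithmic tangent bundle of the blown-up plane into a trivial bundle by means of $\Omega$. This shows that Melchior's inequality, although false for general complex arrangements, is an equality for $\vee$-systems of rank three. Second, we show that a large system of rank three has a plane containing a fixed proportion of its roots. Such a plane leads to a functional equation that has no solutions. Third, we prove that restrictions stay irreducible in spite of the cancellations. This allows us to apply the growth rate theorem of Geelen--Kung--Whittle \cite{GKW}, and the resulting quadratic bound forces the classical structure in large rank.

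Several ingredients come from earlier work. The restriction of $\vee$-systems is due to Feigin--Veselov \cite{FV1}. The linear equations \eqref{weights} appear for real systems in \cite{BPV,BV}. We take from \cite{BV} the passage from Melchior's relation to a linear bound on double points, and the idea of bounding higher rank by restriction. The link between Melchior's relation and Chern numbers goes back to Hirzebruch \cite{Hi}. The counting in Section \ref{sec:bound3} is an instance of dependent random choice \cite{FS}, and the group in Section \ref{sec:classical} plays the same role as the group of a Dowling geometry \cite{Do}.

\section{Planes and restrictions}

In this section $\A$ is a $\vee$-system of arbitrary rank $n$. The main point is Proposition \ref{prop:irr}, which controls the cancellation of roots under restriction.

\subsection{Basic relations}

A non-zero multiple of a root is called a {\em root direction}. A {\em flat} is a subspace spanned by roots, and a {\em plane} is a flat of dimension two. The {\em multiplicity} $m_\Pi$ of a plane $\Pi$ is the number of roots in it. The plane is {\em double} if $m_\Pi=2$ and {\em multiple} otherwise. Two distinct roots are {\em adjacent} if they are not orthogonal.

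If $\A=\A_1\sqcup\A_2$ with $\A_1\perp\A_2$, then the sums of the $A_\alpha$ over the two parts are complementary orthogonal projections. Therefore the connected components of the adjacency graph are irreducible $\vee$-systems, and $V$ is the orthogonal direct sum of their spans.

For a root $\alpha$ put $a_\alpha:=(\alpha,\alpha)$. Let $B_\alpha+1$ be the number of multiple planes containing $\alpha$. Let $s_\alpha$ be the sum of $a_\beta$ over the roots $\beta$ that span a double plane with $\alpha$.

\begin{lemma}\label{le:basic}
\begin{enumerate}
\item[a)] If $v,v'$ are non-collinear root directions with $(v,v')\neq0$, then $v+\tau v'$ is a root direction for some $\tau\neq0$.
\item[b)] On a multiple plane $\Pi$ the operator $A_\Pi$ acts by the scalar $\nu_\Pi=\frac12\sum_{\alpha\in\Pi}a_\alpha$.
\item[c)] Suppose that a plane has exactly three roots $\sqrt{k_i}\,v_i$, where $v_1+v_2+v_3=0$. Then $k_1(v_1,v_2)=k_3(v_3,v_2)$. In particular, if two of the three roots are adjacent, then any two are.
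\item[d)] Every root in a subspace $W$ is an eigenvector of $A_W$.
\item[e)] We have
\begin{equation}\label{weights}
\sum_{\alpha\in\A}a_\alpha=n,\qquad B_\alpha a_\alpha+s_\alpha=n-2 .
\end{equation}
\item[f)] If $\A$ is irreducible and $n\geq3$, then $m_\Pi\le|\A|/2$ for every plane $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (V2), the two roots of a double plane are orthogonal. This is a). An operator on $\Pi$ with three eigenlines is a scalar, and the image of $A_\Pi$ lies in $\Pi$, so taking the trace gives b). Part c) says that $k_1(v_1,v_2)v_1+k_3(v_3,v_2)v_3$ is a multiple of $v_2$. Part d) follows from
\[
A_W=A_\alpha+\sum_{\alpha\in\Pi\subseteq W}(A_\Pi-A_\alpha).
\]
For $W=V$ this identity, applied to $\alpha$, gives $1=a_\alpha+\sum(\nu_\Pi-a_\alpha)$, where the sum is over the multiple planes containing $\alpha$. The trace of (V1) is the first equation in \eqref{weights}. Hence $2\sum\nu_\Pi=B_\alpha a_\alpha+n-s_\alpha$ by b), and the second equation follows.

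For f), choose a root $\beta\notin\Pi$ that is not orthogonal to $\Pi$. It is adjacent to at least $m_\Pi-1$ roots of $\Pi$. By a) these produce $m_\Pi-1$ further roots outside $\Pi$.
\end{proof}

We will use part a) constantly, and refer to $v+\tau v'$ as a {\em third direction} in the plane of $v$ and $v'$.

\subsection{Irreducibility of restrictions}

Let $U$ be a flat on which the form is non-degenerate. Put $X:=U^\perp$, and let $\pi:V\to X$ be the orthogonal projection. A {\em cover} of a flat is a flat containing it with codimension one. For each cover $W$ of $U$ choose a vector $\gamma_W$ spanning $W\cap X$. Then $\pi A_W\pi=k_W\,\gamma_W\otimes\gamma_W$ for some $k_W\in\CC$, which may be zero. The {\em restriction} is
\[
\A/U:=\{\sqrt{k_W}\,\gamma_W\ |\ k_W\neq0\}\subset X.
\]
Part a) of the next lemma is \cite{FV1}, Theorem 4. The other parts keep track of the covers with $k_W=0$.

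\begin{lemma}\label{le:restr}
\begin{enumerate}
\item[a)] The set $\A/U$ is a $\vee$-system in $X$.
\item[b)] If $\A/U$ is irreducible of rank at least three, then $U$ has at most $|\A/U|^4$ covers.
\item[c)] Let $X=X_1\oplus\dots\oplus X_s$ be the decomposition into the spans of the irreducible components of $\A/U$. If $\gamma_W$ has more than one non-zero component, then it has exactly two, and the corresponding spaces $X_i$ are one-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (V1) is clear. Let $\Pi\subseteq X$ be a two-dimensional subspace containing $\gamma_W$. By Lemma \ref{le:basic} d), the operator $A_{U\oplus\Pi}$ preserves $U$ and $W$. Being symmetric, it also preserves $X$, so $\gamma_W$ is an eigenvector. On $X$ this operator is the sum of $\beta\otimes\beta$ over $\beta\in(\A/U)\cap\Pi$. This proves a). It also proves the following statement, even when $k_W=0$:
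\begin{enumerate}
\item[$(*)$] If $\beta\in\A/U$ is neither collinear nor orthogonal to $\gamma_W$, then $\gamma_W+\tau\beta$ is a root direction of $\A/U$ for some $\tau\neq0$.
\end{enumerate}

b) Suppose that $k_W=0$. By $(*)$, every root of $\A/U$ not orthogonal to $\gamma_W$ spans with $\gamma_W$ a plane of $\A/U$. Thus either $\CC\gamma_W$ is the intersection of two planes, or $\gamma_W$ lies in a plane $\Pi$ and is orthogonal to all roots outside $\Pi$. By irreducibility, each $\Pi$ contains at most one line of the second kind. If $\A/U$ has $N$ roots and $p\le\binom N2$ planes, then the number of covers is at most $N+\binom p2+p\le N^4$.

c) Suppose that $\gamma_W$ has a non-zero component $\gamma_1\in X_1$ and that $\gamma_W\neq\gamma_1$. Let $\beta\in X_1$ be any root of $\A/U$ with $(\beta,\gamma_1)\ne0$. The root direction $\gamma_W+\tau\beta$ given by $(*)$ must lie in a single $X_i$ with $i\neq1$. Hence $\gamma_W$ has two components and $\beta$ is collinear to $\gamma_1$. As this holds for every such $\beta$, no root is adjacent to $\beta$. Therefore $X_1=\CC\beta$.
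\end{proof}

\begin{proposition}\label{prop:irr}
If $\A$ is irreducible and $U$ is a non-degenerate flat of codimension at least three, then $\A/U$ is irreducible.
\end{proposition}

\begin{proof}
We use induction on $\dim U$, the case $U=0$ being trivial. Suppose that the roots in $U$ split into two non-empty orthogonal parts with spans $U_1$ and $U_2$. Then $U=U_1\oplus U_2$ and both summands are non-degenerate. The roots in $U_2$ remain roots of $\A/U_1$, and $\A/U=(\A/U_1)/U_2$. We may therefore assume that the roots in $U$ form a connected graph.

For a cover $W$, the roots in $W\setminus U$ are multiples of the vectors $\gamma_W+w$, where $w$ runs over a finite set $P_W\subset U$. Let us call $W$ {\em active} if $P_W\neq\{0\}$. If $W$ is not active, then $k_W\neq0$.

If $W$ is active, then the span $D$ of the differences of points of $P_W$ is all of $U$. Indeed, a root $\alpha\in U$ that is not orthogonal to $P_W$ lies in $D$ by Lemma \ref{le:basic} a). Such a root exists because $U$ is non-degenerate. A root of $U$ adjacent to a root in $D$ is not orthogonal to $P_W$, so it lies in $D$ too. By connectedness, $D=U$.

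It follows that for distinct active covers $W,W'$ the products $(\gamma_W+w,\gamma_{W'}+w')$ cannot all vanish. Taking a third direction, we get:
\begin{enumerate}
\item[$(**)$] If $W\neq W'$ are active, then $\gamma_W+\tau\gamma_{W'}$ lies in a cover for some $\tau\neq0$.
\end{enumerate}

Assume that $s\geq2$ in Lemma \ref{le:restr} c). The {\em type} of a cover $W$ is the set of $i$ for which $\gamma_W$ has a non-zero component in $X_i$. We call $W$ {\em mixed} if its type has two elements. A mixed cover has $k_W=0$, so it is active. Every index $i$ occurs in the type of an active cover, since otherwise the roots of $\A$ in $X_i$ would be orthogonal to all other roots.

If $\dim X_1\geq2$, then there is an active cover of type $\{1\}$, and another whose type contains $2$ but not $1$. By $(**)$ there is a mixed cover whose type contains $1$, contradicting Lemma \ref{le:restr} c). Thus all $X_i$ are lines and $s\geq3$.

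By $(**)$, if two active covers have disjoint types, then the union of the types is again a type. Consequently a mixed cover exists, and the type of a mixed cover meets the type of every active cover. After renumbering, we obtain covers of types $\{1,2\}$ and $\{1,3\}$. Applying $(**)$ to them, we obtain a cover of type $\{2,3\}$. It follows that the covers of types $\{1\}$, $\{2\}$, $\{3\}$ are not active.

Adjacent eigenvectors of a symmetric operator have the same eigenvalue. Hence, for every subspace $W'\supseteq U$, the operator $A_{W'}$ acts on $U$ by a scalar $\nu(W')$. Put $\nu:=\nu(U)$. Then
\begin{equation}\label{additive}
\nu(W')-\nu=\sum_{W\subseteq W'}(\nu(W)-\nu),
\end{equation}
where the sum is over covers, and only the active ones contribute. If $W\subseteq W'$ is active, then $A_{W'}$ has an eigenvector $\gamma_W+w$ with $w\neq0$, so $A_{W'}\gamma_W=\nu(W')\gamma_W$. For a mixed cover $W'=W$ this gives $\nu(W)=0$. For $W'=U\oplus X_1\oplus X_2$ and for $W'=U\oplus X_1\oplus X_2\oplus X_3$ it gives $\nu(W')=1$, because $A_{W'}$ is the identity on $W'\cap X$. Let $r<r'$ be the numbers of mixed covers in these two subspaces. By \eqref{additive} we have $1-\nu=-r\nu=-r'\nu$, which is impossible.
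\end{proof}

\section{Systems of rank three}

Throughout this section $n=3$ and $N:=|\A|$. We denote by $t_m$ the number of planes of multiplicity $m$. Equivalently, $t_m$ is the number of $m$-fold points of the arrangement of lines $\PP(\alpha^\perp)$ in $\PP(V)$.

\subsection{Planes of multiplicity at least four}

\begin{lemma}\label{le:moments}
Let $\Pi$ be a plane with $m_\Pi\geq4$. Then $\Pi^\perp$ is spanned by a vector $e$ with $(e,e)=1$. Write the roots outside $\Pi$ as $\sqrt{c_w}\,(e+w)$, where $w$ runs over a finite set $\W\subset\Pi$. Then for all $y\in\Pi$
\begin{equation}\label{moments}
\sum_w c_w(w,y)=0,\qquad \sum_w c_w(w,y)^2=(1-\nu_\Pi)(y,y),\qquad \sum_w c_w(w,y)^3=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be any vector spanning $\Pi^\perp$, and consider the cubic form
\[
p(x):=\sum_{\beta\notin\Pi}\frac{(\beta,x)^3}{(\beta,e)} .
\]
Let $\alpha\in\Pi$ be a root and let $x\in\alpha^\perp$. The ratio $(\beta,x)/(\beta,e)$ depends only on the plane $\Pi'$ spanned by $\alpha$ and $\beta$. The contribution of $\Pi'$ to $\partial_\alpha p(x)$ is therefore a multiple of $(A_{\Pi'}\alpha,x)=0$. Thus $\partial_\alpha p$ vanishes on $\alpha^\perp$.

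Let $R\in\mathfrak{so}(V)$ be the linear vector field $x\mapsto e\times x$. On $\alpha^\perp$ it is parallel to $\alpha$. Hence the cubic form $Rp$ vanishes on at least four hyperplanes, so $Rp=0$. The $\mathfrak{so}(V)$-module of cubic forms is the sum of the irreducible modules of dimensions $7$ and $3$. A non-zero element of $\mathfrak{so}(V)$ has a one-dimensional kernel in each of them. Therefore
\[
p(x)=(e,x)\big(\lambda\,(x,x)+\lambda'\,(e,x)^2\big)
\]
for some constants $\lambda,\lambda'$. On the other hand, (V1) gives $\partial_ep(x)=3(x,x)-3(A_\Pi x,x)$. Since $A_\Pi e=0$, we get $\partial_e^2p(x)=6(e,x)$. If $(e,e)=0$, then the displayed formula gives $\partial_e^2p=0$, a contradiction. So we may assume that $(e,e)=1$. The last identity in \eqref{moments} says that $p$ vanishes on $\Pi$. The first two follow from (V1).
\end{proof}

\subsection{Logarithmic Chern numbers}

Let $S$ be the blowup of $\PP(V)$ at the points $\Pi^\perp$, where $\Pi$ runs over the multiple planes, and let $E_\Pi$ be the exceptional curves. The reduced preimage $\Delta$ of the arrangement is a normal crossing divisor. Put $\T:=T_S(-\log\Delta)$.

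Let $x$ be a local holomorphic lift to $V\setminus\{0\}$ of the map $S\to\PP(V)$. For a local section $\tau$ of $\T$ the functions $\tau_\alpha:=\tau\log(\alpha,x)$ are holomorphic. We have
\begin{equation}\label{unit}
\Omega(\tau)=\sum_\alpha\tau_\alpha A_\alpha,\qquad \Omega(\tau)\,x=\tau(x),
\end{equation}
where the second identity is (V1). Changing the lift changes $\Omega(\tau)$ by a scalar operator. We get a morphism $\Omega:\T\to\mathfrak p\otimes\O_S$, where $\mathfrak p$ is the space of symmetric operators modulo scalars. We identify $\mathfrak p$ with the five-dimensional space of traceless symmetric operators.

The operators $\Omega(\tau)$ at a given point commute. This is the flatness of \eqref{pencil}, and it can be seen as follows. We have $\Omega\wedge\Omega=\sum_\Pi\Omega_\Pi\wedge\Omega_\Pi$, where $\Omega_\Pi$ is the part of $\Omega$ coming from the roots in $\Pi$. Each summand is a two-form in two variables, and its contraction with the Euler field is $[A_\Pi,\Omega_\Pi]=0$.

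Let us call a plane $\Pi$ {\em special} if $m_\Pi\geq4$ and $\nu_\Pi=0$.

\begin{lemma}\label{le:inj}
\begin{enumerate}
\item[a)] Outside the curves $E_\Pi$ with $\Pi$ special, the morphism $\Omega$ is injective on every fiber of $\T$.
\item[b)] Every special plane has multiplicity $4$. There is a vector bundle $\F\supseteq\T$ with
\[
\F/\T\cong\bigoplus_{\Pi\ \mathrm{special}}\O_{E_\Pi}(E_\Pi),
\]
such that $\Omega$ extends to a morphism $\F\to\mathfrak p\otimes\O_S$ that is injective on every fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $P\in S$ be a point over $[e]\in\PP(V)$. Choose a complement $V_0$ to $\CC e$ and use the lift $x=e+y$ with $y\in V_0$. Suppose that $\Omega(\tau)$ is a scalar $\lambda$ at $P$. By \eqref{unit}, the value of $\tau(x)$ at $P$ is $\lambda e$. It also lies in $V_0$, so it vanishes and $\lambda=0$. Hence $\tau_\alpha(P)=0$ whenever $(\alpha,e)\neq0$, and
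\begin{equation}\label{relation}
\sum_{\alpha\perp e}\tau_\alpha(P)A_\alpha=0 .
\end{equation}
Note that any three of the operators $A_\alpha$ are linearly independent. If $[e]$ is not blown up, then all $\tau_\alpha$, as well as $\tau(x)$, vanish at $P$. Thus $\tau$ is zero in the fiber of $\T$.

Suppose that $P\in E_\Pi$. Choose coordinates $(r,\phi)$ centered at $P$ such that
\[
y=r\hat y,\qquad \hat y=y_0+\phi y_1,
\]
where $y_0,y_1$ is a basis of $V_0$. Write $\tau=f\,r\partial_r+g\,\partial_\phi$. At most one root $\alpha_0\in\Pi$ is orthogonal to $y_0$, and if it exists, then $g$ is divisible by $\phi$. For every root $\alpha\in\Pi$ we have
\begin{equation}\label{onE}
\tau_\alpha(P)(\alpha,y_0)=(\alpha,v),\qquad v:=f(P)y_0+g(P)y_1 .
\end{equation}
If $m_\Pi=3$, then all $\tau_\alpha(P)$ vanish by \eqref{relation}, so $v=0$. If $\nu_\Pi\neq0$, then the kernel of $A_\Pi$ is $\CC e$. Applying \eqref{relation} to $y_0$ we get $A_\Pi v=0$, so again $v=0$. In both cases $f(P)=g(P)=0$. If $\alpha_0$ exists, then \eqref{onE} and \eqref{relation} also give $\tau_{\alpha_0}(P)=0$, that is, $g/\phi$ vanishes at $P$. This proves a).

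b) Let $\Pi$ be special and put $E:=E_\Pi$. Take $e$ as in Lemma \ref{le:moments} and $V_0=\Pi$. Since $V=\Pi\oplus\CC e$, we have $A_\Pi=0$. By \eqref{moments},
\[
\Omega(r\partial_r)=\sum_wc_w\frac{(w,y)}{1+(w,y)}\,(e+w)\otimes(e+w)
=r\,(e\otimes\hat y+\hat y\otimes e)+O(r^2).
\]
Near $E$ let $\F$ be generated by $\T$ and $\partial_r$. Away from the special curves put $\F=\T$. The field $r\partial_r$ is the Euler field of $\Pi$, which is defined along the whole of $E$. Hence $\F/\T\cong\O_E(E)$ near $E$, and $\Omega$ extends to $\F$.

A local frame of $\F$ consists of $\partial_r$ and a field $\tau$ equal to $\partial_\phi$ or $\phi\partial_\phi$. Put $T:=\Omega(\partial_r)$. On $E$ we have $T^2=\hat y\otimes\hat y+(\hat y,\hat y)\,e\otimes e$. Thus $1,T,T^2$ are linearly independent near $E$, and so they span the centralizer of $T$. Therefore
\[
\Omega(\tau)=h_0+h_1T+h_2T^2
\]
with holomorphic functions $h_i$, and injectivity fails exactly where $h_2=0$. By a), $h_2$ has no zeros outside $E$. Hence injectivity fails either on the whole of $E$ or nowhere. At the point where $E$ meets the line of a root $\alpha\in\Pi$ we have $\Omega(\phi\partial_\phi)=A_\alpha$, which is not a combination of $1$ and $T$. So injectivity holds everywhere.

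Finally, for $\tau\in\T|_E$ the operator $\Omega(\tau)$ annihilates $e$. It also annihilates $\hat y$, by \eqref{onE} and $A_\Pi=0$. The symmetric operators with these two properties form a line bundle $\O(-2)$ on $E$. By what we have proved, $\Omega$ maps the quotient of $\T|_E$ by $r\partial_r$ isomorphically onto it. This quotient is the tangent bundle of $E$ with $m_\Pi$ logarithmic points, that is, $\O(2-m_\Pi)$. Thus $m_\Pi=4$.
\end{proof}

\begin{proposition}\label{prop:melchior}
Every complex $\vee$-system of rank three satisfies
\begin{equation}\label{melchior}
t_2=3+\sum_{m\geq4}(m-3)t_m .
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathfrak k:=\mathfrak{so}(V)$. We claim that the sequence of vector bundles
\begin{equation}\label{koszul}
0\to\F\to\mathfrak p\otimes\O_S\xrightarrow{d_0}\mathfrak k\otimes\F^*
\xrightarrow{d_1}\mathfrak p\otimes\Lambda^2\F^*\to\F^*\otimes\Lambda^2\F^*\to0
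\end{equation}
is exact. Here $d_0$ and $d_1$ are the commutators with $\Omega$, and the last map is dual to the first with respect to the trace form. Let $a,b\in\mathfrak p$ be a basis of a fiber of $\F$, so that $[a,b]=0$. Then
\[
d_0(p)=([a,p],[b,p]),\qquad d_1(k,k')=[a,k']-[b,k],
\]
and $d_1d_0=0$. A commutative subspace of $\mathfrak{sl}_3$ has dimension at most two, so $\ker d_0$ is spanned by $a$ and $b$. By invariance of the trace form, the image of $d_1$ is the orthogonal complement of $\ker d_0$. Thus $d_0$ and $d_1$ both have rank $3$. Since the middle term has rank $6$, the claim follows.

Put $L:=-c_1(\F)$. The alternating sum of the second Chern characters in \eqref{koszul} is
\[
0=\ch_2(\F)+3\ch_2(\F)-\tfrac52L^2+\big(\ch_2(\F)+2L^2\big)=2c_1(\F)^2-5c_2(\F).
\]
By Lemma \ref{le:inj} b), we have $c(\F)=c(\T)\prod(1+E_\Pi)$, where the product is over the special planes. Since $c_1(\T)\cdot E_\Pi=2-m_\Pi$, each factor changes $2c_1^2-5c_2$ by $m_\Pi-4=0$. Hence $2c_1(\T)^2=5c_2(\T)$.

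The number $c_2(\T)$ is the Euler characteristic of the complement of the arrangement, and $c_1(\T)=-K_S-\Delta$. Using $\sum m(m-1)t_m=N(N-1)$, we get
\begin{align*}
c_2(\T)&=3-2N+\sum(m-1)t_m,\\
c_1(\T)^2&=(N-3)^2-\sum(m-2)^2t_m=9-5N+\sum(3m-4)t_m .
\end{align*}
Therefore $0=2c_1(\T)^2-5c_2(\T)=3+\sum_{m\geq2}(m-3)t_m$.
\end{proof}

\begin{remark}
The two-dimensional commutative subspaces of $\mathfrak p$ form the quintic del Pezzo threefold (see \cite{IM}), and \eqref{koszul} is pulled back from there. For a real arrangement, \eqref{melchior} means that all chambers are triangles. Complex arrangements satisfying \eqref{melchior} were studied by Cuntz--Geis \cite{CG}.
\end{remark}

The next argument is that of \cite{BV}, Proposition 5.3. Let $d_\alpha$ be the number of double planes containing $\alpha$.

\begin{corollary}\label{cor:linear}
We have $\sum_{m\geq4}(m-3)t_m<t_2\le3N-3$.
\end{corollary}

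\begin{proof}
We have $d_\alpha\le|\A\cap\alpha^\perp|$, and the subspaces $\alpha^\perp$ are pairwise distinct. Hence
\[
2t_2=\sum_\alpha d_\alpha\le3N+\sum_{m\geq4}(m-3)t_m=3N+t_2-3.\qedhere
\]
\end{proof}

\subsection{Existence of a large plane}

\begin{proposition}\label{prop:large}
Suppose that $\A$ is irreducible, and let $m$ be the largest multiplicity of a plane. Then $N<100m$.
\end{proposition}

\begin{proof}
Note that $m\geq3$ and $d_\alpha\le m$. Assume that $N\geq100m$. Let $\epsilon_\alpha$ be the sum of $m_\Pi-3$ over the multiple planes containing $\alpha$. Counting the roots other than $\alpha$, we get
\[
2B_\alpha=N-f_\alpha,\qquad f_\alpha:=3+d_\alpha+\epsilon_\alpha .
\]
By Corollary \ref{cor:linear},
\[
\sum_\alpha f_\alpha\le3N+6N+3Nm\le6Nm\le0.06N^2 .
\]

Call $\alpha$ {\em heavy} if $\epsilon_\alpha>N/2$. Two roots lie in only one plane, so the sum of $\epsilon_\alpha$ over any seven roots is at most $3N+21m<7N/2$. Thus there are at most six heavy roots. For every root we have $N-1\le m+(B_\alpha+1)(m-1)$, which gives $B_\alpha\geq99$. If $\alpha$ is not heavy, then $f_\alpha\le0.52N$. In that case $B_\alpha\geq0.24N$ and
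\[
\frac1{B_\alpha}=\frac2N+\frac{2f_\alpha}{N(N-f_\alpha)}\le\frac2N+\frac{f_\alpha}{0.24N^2}.
\]
It follows that $\sum_\alpha1/B_\alpha\le2+\frac14+\frac6{99}<2.32$. Also, the sum of $1/B_\alpha$ over any $m$ roots is at most $\frac1{24}+\frac6{99}<0.11$.

Put $s:=\max|s_\alpha|$. By \eqref{weights} we have $|a_\alpha|\le(1+s)/B_\alpha$. Each $s_\alpha$ is a sum of at most $m$ of the numbers $a_\beta$, so $s\le0.11(1+s)$. Then
\[
3\le\sum_\alpha|a_\alpha|\le2.32\,(1+s)\le\frac{2.32}{0.89}<3,
\]
a contradiction.
\end{proof}

\subsection{A functional equation and the bound in rank three}\label{sec:bound3}

Fix a plane $\Pi$ of multiplicity $m\geq4$, and keep the notation of Lemma \ref{le:moments}. An ordered pair $(w,w')$ of distinct points of $\W$ is called an {\em edge} if the plane spanned by $e+w$ and $e+w'$ has multiplicity three, and its third root is a non-isotropic root $\alpha\in\Pi$. We call $\alpha$ the {\em label} of the edge.

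Write $\alpha=\sqrt a\,u$, where $a\neq0$ and $u,u'$ is an orthonormal basis of $\Pi$. An edge with label $\alpha$ has the form
\[
w=\rho u'+su,\qquad w'=\rho u'+s'u,\qquad s\neq s'.
\]
Put $c:=c_w$ and $c':=c_{w'}$. Let us apply Lemma \ref{le:basic} b) to the orthogonal vectors $u$ and $e+\rho u'$ in the plane of the edge. The first gives $cs+c's'=0$ and the eigenvalue $a+cs^2+c's'^2$. The second gives the eigenvalue $(c+c')(1+\rho^2)$. Therefore
\begin{equation}\label{edge}
cs+c's'=0,\qquad (c+c')(1+\rho^2+ss')=a .
\end{equation}

The first equation implies that $(cw+c'w',w'-w)=0$. This relation is bilinear in
\[
J(w,c):=\big(1,\ w,\ cw,\ c\,(w,w)\big)\in\CC^6
\]
and $J(w',c')$. More precisely, there is a non-degenerate skew-symmetric form $\omega$ on $\CC^6$ such that
\[
\omega\big(J(w,c),J(w',c')\big)=(cw+c'w',w'-w).
\]
The same relation describes infinitesimal motions of bipartite frameworks, where it is known to lead to conics \cite{BR}. For a subspace $L\subseteq\CC^6$ let $L^\omega$ be its orthogonal complement with respect to $\omega$.

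\begin{lemma}\label{le:functional}
For every subspace $L\subseteq\CC^6$ and every label $\alpha$ there are at most $486$ edges $(w,w')$ with label $\alpha$ such that $J(w,c_w)\in L$ and $J(w',c_{w'})\in L^\omega$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\CC^5$ be the set of all $(\rho,s,s',c,c')$ that satisfy \eqref{edge}, $J(w,c)\in L$, and $J(w',c')\in L^\omega$. It is defined by equations of degree at most three. By the B\'ezout inequality (see \cite{HS}, Proposition 2.3), it has at most $3^5=243$ irreducible components. The value of $\rho$ determines the plane of an edge, so it occurs for at most two edges. It is therefore enough to prove that $\rho$ is constant on every component of $Z$ that contains an edge.

Assume the contrary. At an edge the numbers $c,c',s,s',s'-s$ are non-zero. Hence there are holomorphic functions $s,s',c,c'$ of $\rho$, defined on a small disc, whose graph lies in $Z$ and such that $\rho,c,c',s,s',s'-s$ do not vanish. Put
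\[
\sigma:=cs=-c's',\qquad \delta:=s'-s,\qquad Q:=(c+c')\rho .
\]
Then $Qss'=\rho\sigma\delta$, and the second equation in \eqref{edge} becomes
\begin{equation}\label{fe0}
(1+\rho^2)Q+\rho\sigma\delta=a\rho .
\end{equation}
Let a tilde denote the value at a second point $\tilde\rho$ of the disc. Since $L$ and $L^\omega$ are orthogonal, we have
\begin{equation}\label{fe1}
(c\rho+\tilde c'\tilde\rho)(\tilde\rho-\rho)=(\tilde\sigma-\sigma)(\tilde s'-s).
\end{equation}
Exchanging the two points and subtracting, we get
\begin{equation}\label{fe2}
(Q+\tilde Q)(\tilde\rho-\rho)=(\tilde\sigma-\sigma)(\delta+\tilde\delta).
\end{equation}

Suppose first that $\sigma=\kappa\rho+\lambda$ is an affine function. Then \eqref{fe2} gives $Q=\kappa\delta$, so $\kappa ss'=\rho\sigma$. In particular $\kappa\neq0$ and $c\rho=\kappa s'$. By \eqref{fe1} the function $c\rho+\kappa s=\kappa(s+s')$ is constant. Hence
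\[
\delta^2=(s+s')^2-4\rho\sigma/\kappa
\]
is a polynomial of degree two in $\rho$. But \eqref{fe0} gives $\delta=a\rho/(2\kappa\rho^2+\lambda\rho+\kappa)$, which is a rational function vanishing at infinity. This is a contradiction.

Suppose now that $\sigma$ is not affine. Consider the column vectors
\[
z:=(1,\rho,\sigma)^t,\qquad \ell:=(Q\rho-\delta\sigma,\,-Q,\,\delta)^t .
\]
Equation \eqref{fe2} says that $\ell^t\tilde z=\tilde\ell^tz$. The values of $z$ span $\CC^3$, so $\ell=Mz$ for a constant symmetric matrix $M\neq0$. Since $\ell^tz=0$, the graph of $\sigma$ lies on the conic $\Phi:=z^tMz=0$. As the graph is not contained in a line, $\Phi$ is irreducible of degree two. It also involves $\sigma$, because $\rho$ is not constant. Write
\[
\Phi=p\sigma^2+2(q\rho+p')\sigma+(r\rho^2+2r'\rho+f).
\]
Then $\delta=p\sigma+q\rho+p'$ and $Q=-(q\sigma+r\rho+r')$. By \eqref{fe0}, the polynomial
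\[
\Psi=p\rho\sigma^2+(p'\rho-q)\sigma-\big(r\rho^3+r'\rho^2+(r+a)\rho+r'\big)
\]
is divisible by $\Phi$. Comparing the degrees in $\sigma$, we get $\Psi=\chi\Phi$ with $\chi\in\CC[\rho]$. There are three cases.
\begin{enumerate}
\item[(i)] If $p\neq0$, then $\chi=\rho$. The terms linear in $\sigma$ give $q=p'=0$, and the terms free of $\sigma$ give $r=r'=0$. Then $\Phi=p\sigma^2+f$ is reducible.
\item[(ii)] If $p=q=0$, then $p'\neq0$ and $\chi=\rho/2$. The coefficient of $\rho^3$ gives $r=0$. Then $\Phi$ is linear.
\item[(iii)] If $p=0$ and $q\neq0$, then $\chi$ is constant. The coefficients of $\rho^3$, $\rho^2$, and $\rho$ give successively $r=0$, $r'=0$, and $a=0$.
\end{enumerate}
Each case is contradictory.
\end{proof}

We can now prove part a) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rank3}
An irreducible complex $\vee$-system of rank three has fewer than $10^{16}$ roots.
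\end{theorem}

\begin{proof}
Assume that $N\geq10^{16}$. Let $\Pi$ be a plane of the largest multiplicity $m$, and put $k:=N-m$. By Lemma \ref{le:basic} f) and Proposition \ref{prop:large},
\[
m\le k<99m,\qquad N\le2k,\qquad m>10^{14}.
\]
At most two roots of $\Pi$ are isotropic. Thus there are at least $(m-2)k$ pairs consisting of a non-isotropic root in $\Pi$ and a root outside $\Pi$. By Corollary \ref{cor:linear}, at most $3N$ of these pairs span a double plane. At most $\sum_{j\geq4}(j-1)t_j\le9N$ of them span a plane of multiplicity at least four. Each of the remaining pairs determines an edge, so the number of edges is at least
\[
(m-2)k-12N\geq(m-26)k\geq k^2/100 .
\]

By convexity, there are at least $k^7/10^{12}$ tuples $(w_1,\dots,w_6,w')\in\W^7$ such that all $(w_i,w')$ are edges. Let us write $J(w)$ for $J(w,c_w)$. For each such tuple, the six non-zero vectors $J(w_i)$ lie in the five-dimensional space orthogonal to $J(w')$. Hence, for some $j\in\{2,\dots,6\}$, the vector $J(w_j)$ lies in the span $L$ of $J(w_1),\dots,J(w_{j-1})$.

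By the pigeonhole principle we can fix $j$ and all $w_i$ with $i\neq j$ so that at least $k^2/(5\cdot10^{12})$ tuples remain. This fixes $L$, and it gives the same number of edges $(w_j,w')$ with $J(w_j)\in L$ and $J(w')\in L^\omega$. By Lemma \ref{le:functional} there are at most $486m\le486k$ such edges. Therefore $k\le2430\cdot10^{12}$ and $N\le2k<10^{16}$, a contradiction.
\end{proof}

\section{Systems of higher rank}

From now on $\A$ is irreducible of rank $n\geq3$. All constants in this section are independent of $\A$ and $n$.

\subsection{The quadratic bound}

\begin{lemma}\label{le:rank4}
If $n=4$, then $|\A|\le2\cdot10^{128}$.
\end{lemma}

\begin{proof}
By \eqref{weights} there is a non-isotropic root $\alpha$. If it were the only one, then we would have $a_\alpha=4$, $s_\alpha=0$, and $4B_\alpha=2$, which is absurd. Let $\alpha'$ be a second non-isotropic root. By Proposition \ref{prop:irr}, Theorem \ref{thm:rank3}, and Lemma \ref{le:restr} b), each of $\alpha$ and $\alpha'$ lies in at most $10^{64}$ planes. A root outside the plane of $\alpha$ and $\alpha'$ is determined by the two planes that it spans with them. Thus there are at most $10^{128}$ such roots, and it remains to apply Lemma \ref{le:basic} f).
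\end{proof}

\begin{lemma}\label{le:lines}
There is a constant $l$ such that every flat $U$ of codimension two, degenerate or not, has at most $l$ covers.
\end{lemma}

\begin{proof}
Let $U'\subseteq U$ be maximal among the non-degenerate flats of codimension $r\geq3$. Suppose that $r\geq5$, and project the roots of $U$ to $(U')^\perp$. Every projection is isotropic, since otherwise we could enlarge $U'$ by one root. Any two projections are orthogonal, since otherwise we could enlarge $U'$ by two roots. We get a totally isotropic subspace of dimension $r-2>r/2$ in a non-degenerate space of dimension $r$, which is impossible.

Thus $r$ is $3$ or $4$. By Proposition \ref{prop:irr}, the system $\A/U'$ is irreducible, so its size is bounded by Theorem \ref{thm:rank3} and Lemma \ref{le:rank4}. By Lemma \ref{le:restr} b), the number of covers of $U'$ is bounded. Every cover of $U$ is the sum of $U$ and a cover of $U'$.
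\end{proof}

We will use the following form of the growth rate theorem.

\begin{theorem}[see \cite{GKW}, Theorem 1.1]\label{thm:GKW}
Let $\mathcal M$ be a minor-closed class of matroids. Suppose that $\mathcal M$ does not contain all simple matroids of rank two, and that for no prime power $q$ does it contain all $\mathbb F_q$-representable matroids. Then there is a constant $C$ such that every simple matroid of rank $r$ in $\mathcal M$ has at most $Cr^2$ elements.
\end{theorem}

The next proposition contains part b) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:quadratic}
There is a constant $C$ such that every $r$-dimensional subspace of $V$ contains at most $Cr^2$ roots.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the class of $\CC$-representable matroids that have no simple rank-two minor with more than $l$ elements. Theorem \ref{thm:GKW} applies to $\mathcal M$, because the projective plane over $\mathbb F_q$ is not representable over $\CC$. Every rank-two minor of the matroid of $\A$ is, up to loops, a restriction of the contraction by a flat of codimension two. By Lemma \ref{le:lines}, the matroid of $\A$ belongs to $\mathcal M$. So does the matroid of every subset of $\A$.
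\end{proof}

\subsection{Subsystems of type $A$}

\begin{lemma}\label{le:star}
Let $v,v_1,\dots,v_s$ be linearly independent root directions. Suppose that $v_1,\dots,v_s$ are pairwise orthogonal and that $(v,v_i)\neq0$ for all $i$. Then for every subset $K\subseteq\{1,\dots,s\}$ there is a root direction $v+\sum_{i\in K}\tau_iv_i$ with all $\tau_i\neq0$. Consequently, $s$ is at most a constant $s_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:basic} a) successively to the $v_i$ with $i\in K$. Adding a multiple of $v_i$ does not change the products with the other $v_j$. By Proposition \ref{prop:quadratic} we get $2^s\le C(s+1)^2$.
\end{proof}

\begin{lemma}\label{le:typeA}
Let $t\geq3$. If $n$ is sufficiently large in terms of $t$, then there are affinely independent points $x_0,\dots,x_t\in V$ and non-zero numbers $b_0,\dots,b_t$ with the following properties.
\begin{enumerate}
\item[(i)] The root directions in the span of the differences $x_i-x_j$ are exactly the non-zero multiples of these differences.
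\item[(ii)] If $\sum\xi_i=\sum\eta_i=0$, then
\begin{equation}\label{gram}
\Big(\sum\xi_ix_i,\ \sum\eta_ix_i\Big)=\sum b_i\xi_i\eta_i .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The adjacency graph has diameter at most two. Indeed, if $\alpha_0,\alpha_1,\alpha_2,\alpha_3$ were a shortest path, then a third direction $\alpha_1+\tau\alpha_2$ would be orthogonal to neither $\alpha_0$ nor $\alpha_3$. Hence some root $\beta$ has at least $\sqrt{n-1}$ neighbours. By Proposition \ref{prop:quadratic}, the dimension of their span tends to infinity with $n$. Take a maximal set of neighbours that together with $\beta$ is linearly independent. By Lemma \ref{le:star}, no $s_0+1$ of them are pairwise orthogonal. By Ramsey's theorem, for large $n$ we find $t'>Ct^3$ linearly independent, pairwise adjacent roots.

Their span contains at most $Ct'^2$ roots. Choose $t$ of the $t'$ roots at random. A root with at least three non-zero coordinates in this basis lies in the span of the chosen ones with probability at most $(t/t')^3$. Since $Ct'^2(t/t')^3<1$, there are linearly independent, pairwise adjacent roots $\alpha_1,\dots,\alpha_t$ such that every root in their span has at most two non-zero coordinates.

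For $i\neq j$ there is a root direction $\alpha_i-\lambda\alpha_j$ with $\lambda\neq0$. It spans a double plane with every $\alpha_k$, $k\neq i,j$. Hence $(\alpha_i,\alpha_k)=\lambda(\alpha_j,\alpha_k)$, which determines $\lambda$. Rescale the $\alpha_i$ to vectors $x_i$ so that all $x_1-x_i$ $(i\geq 2)$ are root directions. Then $(x_1,x_k)=(x_i,x_k)=(x_1,x_i)$ for distinct $i,k\geq2$. Thus all products $(x_i,x_j)$ with $i\neq j$ have the same value $b_0\neq0$, and the third direction in the plane of $x_i$ and $x_j$ is $x_i-x_j$. Put $x_0:=0$ and $b_i:=(x_i,x_i)-b_0$. Then (i) and (ii) hold, and $b_i=(x_i,x_i-x_j)\neq0$ by Lemma \ref{le:basic} c).
\end{proof}

Let us fix $t\geq\max(20,4s_0)$ such that $\binom{t+1-2s_0}{3}>C(t+1)^2$. Let $n_0$ be such that Lemma \ref{le:typeA} applies for $n\geq n_0$. We assume that $n\geq n_0$ and fix points $x_i$ as in the lemma, with $i\in I:=\{0,\dots,t\}$.

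Let $v\in V$ be such that the function $i\mapsto(v,x_i)$ takes the same value $v_\infty$ on more than half of $I$. We define the {\em coordinates} of $v$ by
\[
\mu_i(v):=\big((v,x_i)-v_\infty\big)/b_i,\qquad\text{so that}\qquad
(v,x_i-x_j)=b_i\mu_i(v)-b_j\mu_j(v).
\]
The {\em support} of $v$ is the set of $i$ with $\mu_i(v)\neq0$. The coordinates need not determine $v$. They are linear on the span of any vectors whose supports together cover less than half of $I$, which will always be the case below. By \eqref{gram}, the non-zero coordinates of $x_i-x_j$ are $\mu_i=1$ and $\mu_j=-1$.

\begin{lemma}\label{le:support}
The coordinates of every root are defined, and its support has at most two elements.
\end{lemma}

\begin{proof}
We may assume that the root $\beta$ is outside the span of the differences $x_i-x_j$. By Lemma \ref{le:star}, a maximal family of disjoint pairs $\{i,j\}$ with $(\beta,x_i-x_j)\neq0$ has at most $s_0$ members. Hence the coordinates of $\beta$ are defined, and its support has at most $2s_0$ elements.

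Suppose that the support contains three indices $i_1,i_2,i_3$. For every three indices $j_1<j_2<j_3$ outside the support, Lemma \ref{le:star} gives a root direction $\beta+\sum_{p=1}^3\tau_p(x_{i_p}-x_{j_p})$ with all $\tau_p\neq0$. These vectors are pairwise non-collinear and lie in a space of dimension $t+1$. By the choice of $t$, this contradicts Proposition \ref{prop:quadratic}.
\end{proof}

\subsection{The classical series}\label{sec:classical}

Lemmas \ref{le:basic} a) and \ref{le:support} have the following consequence:
\begin{enumerate}
\item[(O)] If two roots have disjoint non-empty supports, and one of the supports has two elements, then the roots are orthogonal.
\end{enumerate}

We begin with the roots whose support has two elements. A root direction with support $\{i,j\}$, normalized by $\mu_i=1$ and $\mu_j=-\lambda$, can be written uniquely as $x_i-g(x_j)$, where $g(x)=\lambda x+y$ with $y\in V$. Let $G_{ij}$ be the finite set of affine maps $g$ obtained in this way.

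\begin{lemma}\label{le:group}
The set $G:=G_{ij}$ is independent of $i$ and $j$. After a common translation of the points $x_i$, one of the following holds.
\begin{enumerate}
\item[(A)] $G=\{1\}$.
\item[(B)] $G=\{\pm1\}$ and $(x_i,x_j)=b_i\delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i,j,k,k'$ be distinct indices and let $v=x_i-g(x_j)$ with $g\in G_{ij}$. Since $(v,x_i-x_k)=b_i\neq0$, the plane of $v$ and $x_i-x_k$ has a third direction. By Lemma \ref{le:support} it must be $x_k-g(x_j)$. In the same way $x_i-g(x_k)$ is a root direction. Hence $G$ is independent of the indices.

Let $h\in G$ and $v'=x_j-h(x_k)$. By (O) we have $(v,v')=(v,x_j-x_{k'})=-\lambda b_j\neq0$. The only possible third direction is $v+\lambda v'=x_i-gh(x_k)$. Thus $G$ is a finite group of affine maps, and so it has a fixed point. We translate the $x_i$ so that this point is $0$. Then $G$ is a group of roots of unity acting by scalars.

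Suppose that $G\neq\{1\}$. Then $x_i$ lies in the span of the roots with support $\{i,j\}$. By (O) the vectors $x_i$ are pairwise orthogonal, and \eqref{gram} gives $(x_i,x_i)=b_i$. Write the roots with support $\{i,j\}$ as $\sqrt{k_{ij}(\lambda)}\,(x_i-\lambda x_j)$, $\lambda\in G$. Lemma \ref{le:basic} c), applied to the vectors $x_i-\lambda x_j$, $\lambda x_j-\lambda'x_k$, and $\lambda'x_k-x_i$, gives
\begin{equation}\label{triple}
\lambda^2b_j\,k_{ij}(\lambda)=\lambda'^2b_k\,k_{ik}(\lambda').
\end{equation}
Hence $K_i:=\lambda^2b_jk_{ij}(\lambda)\neq0$ depends only on $i$. Since $k_{ji}(\lambda^{-1})=\lambda^2k_{ij}(\lambda)$, we also have $K_j=b_ik_{ij}(\lambda)$. Therefore $\lambda^2=b_iK_i/(b_jK_j)$ is independent of $\lambda\in G$, and so it equals $1$.
\end{proof}

Next let $Y_i$ be the set of $y\in V$ such that $x_i-y$ is a root direction with support $\{i\}$ and $\mu_i=1$. In case (B) we omit $y=0$ from $Y_i$.

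\begin{lemma}\label{le:Y}
The set $Y:=Y_i$ is independent of $i$ and invariant under $G$. For $y,y'\in Y$ and $i\neq k$, the product $(x_i-y,x_k-y')$ is independent of $i$ and $k$. It vanishes if $y'\notin Gy$, and it is a non-zero number $b_y$ if $y'=y$. In case (B), the set $Y$ is orthogonal to all $x_i$.
\end{lemma}

\begin{proof}
Let $y\in Y_i$ and $k\neq i$. The plane of $x_i-y$ and $x_i-x_k$ is multiple, and its vectors are determined by their coordinates. It contains only one root with support $\{i,k\}$, because in case (B) the presence of $x_i+x_k$ would force $y=0$. Therefore the plane has exactly three roots, and the third direction is $x_k-y$. Thus $y\in Y_k$, and $(x_i-y,x_k-y)\neq0$ by Lemma \ref{le:basic} c).

In case (B), property (O) shows that $x_i-y$ is orthogonal to all $x_k$ with $k\neq i$. As $i$ is arbitrary, $y$ is orthogonal to all $x_k$. The preceding argument, applied to $x_i-y$ and $x_i+x_k$, then gives $-y\in Y$.

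The product $(x_i-y,x_k-y')$ is independent of the indices, because $x_i-y$ is orthogonal to $x_k-x_{k'}$ for $k,k'\neq i$. If it is non-zero, then there is a root direction $x_i-y-\lambda(x_k-y')$ with $\lambda\neq0$. The corresponding element $x\mapsto\lambda(x-y')+y$ of $G$ maps $y'$ to $y$.
\end{proof}

It remains to find the roots with empty support and the normalizations of all roots. This gives part c) of Theorem \ref{thm:main}.

\begin{theorem}
An irreducible complex $\vee$-system of rank $n\geq n_0$ is $A_n(c)$ or $B_n(c)$.
\end{theorem}

\begin{proof}
{\em Case (A).} Put $P:=\{x_0,\dots,x_t\}\cup Y$. For $p\in P$ let $b_p$ be the non-zero number attached to $p$ above. Consider
\[
E:=\Big\{\xi\in\CC^P\ \Big|\ \sum\xi_p=0\Big\}
\quad\text{with the form}\quad \sum b_p\xi_p\eta_p .
\]
The map $E\to V$, $\xi\mapsto\sum\xi_p\,p$, preserves the forms. Indeed, it is enough to check this on the vectors $x_i-x_j$ and $x_i-y$, where it follows from \eqref{gram}, the definition of $Y$, and Lemma \ref{le:Y}. Any five points of $P$ are affinely independent. To see this, pair an affine relation among them with $p-x_k$, where $x_k$ is not one of the five, to get $b_p\xi_p=0$.

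For distinct $y,y'\in Y$ we have $(x_i-y,x_i-y')=b_i\neq0$. A third direction is either $y-y'$, or $x_i-y''$ with $y''\in Y$ a further point on the line through $y$ and $y'$. The latter is impossible, so all differences of distinct points of $P$ are root directions.

Let $\gamma$ be a root with empty support. If $\gamma$ is not orthogonal to some $x_i-y$, then a third direction $x_i-y+\tau\gamma$ has the form $x_i-y'$, so $\gamma$ is collinear to $y-y'$. Otherwise $\gamma$ is orthogonal to all differences. By irreducibility, $\A$ consists of the vectors $\sqrt{k_{pq}}\,(p-q)$, for certain $k_{pq}\neq0$.

By Lemma \ref{le:basic} c) we have $k_{pq}b_q=k_{pq'}b_{q'}$, so $K:=k_{pq}b_pb_q$ is independent of $p$ and $q$. Put $c_p:=\sqrt K/b_p$. Then $k_{pq}=c_pc_q$. Let $e_p$ be the standard basis of $\CC^P$. A direct computation shows that the sum of $c_pc_q(e_p-e_q)\otimes(e_p-e_q)$ over all unordered pairs acts on $E$ by the scalar $\sqrt K\sum c_p$. By (V1) this scalar is $1$. In particular, the form on $E$ is non-degenerate, and the surjection $E\to V$ is an isomorphism. Thus $\A=A_n(c)$.

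{\em Case (B).} Let $P$ consist of $x_0,\dots,x_t$ and one vector from each pair $\pm y$ in $Y$. By Lemmas \ref{le:group} and \ref{le:Y}, the vectors of $P$ are pairwise orthogonal and $(p,p)=b_p\neq0$. Let $y,y'\in Y$ with $y'\neq\pm y$. The line through $y$ and $y'$ contains no other point of $Y\cup\{0\}$. As in case (A), it follows that $y-y'$ is a root direction. So $p\pm q$ is a root direction for all distinct $p,q\in P$.

Let $\gamma$ be a root with empty support, so that $(\gamma,x_i)$ is independent of $i$. If this number were non-zero, then there would be a root direction $x_i+x_j+\tau\gamma$ with $\tau\neq0$, contradicting $G=\{\pm1\}$. Thus $\gamma$ is orthogonal to all $x_i$. If $(\gamma,y)\neq0$ for some $y\in Y$, then as before $\gamma$ is collinear to $y-y'$ with $y'\in Y\cup\{0\}$. Otherwise $\gamma$ is orthogonal to $P$. By irreducibility, $P$ is a basis of $V$ and $\A$ consists of the vectors
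\[
\sqrt{k^\pm_{pq}}\,(p\pm q),\qquad \sqrt{k_p}\,p,
\]
where $k_p=0$ if $p$ is not a root direction.

Relation \eqref{triple} now holds for any three elements of $P$. Hence $K:=k_{pq}^\pm b_pb_q$ is a constant. With $c_p:=\sqrt K/b_p$ we get $k^\pm_{pq}=c_pc_q$. Applying (V1) to $p$, we get $k_p+2c_p\sum_{q\neq p}c_q=1/b_p$. In other words,
\[
k_p=2c_p(c_p+c_*),\qquad c_*:=\frac1{2\sqrt K}-\sum_{q\in P}c_q .
\]
Thus $\A=B_n(c)$, with $c_*$ in the role of $c_0$.
\end{proof}

\end{document}
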